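\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\p\partial
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CC{\mathbb C}
\def\Mb{\mathrm{Mb}}
\newcommand{\id}{\mathop{\mathrm{id}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}

\title{Lagrangian products with a non-orientable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A closed connected $n$-manifold will be called {\it embeddable\/} if it has a Lagrangian
embedding into $\CC^n$ with the standard symplectic form, and {\it immersible\/} if it has
a Lagrangian immersion there. We write $K^m$, $m\ge2$, for the $m$-dimensional Klein bottle,
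that is, the mapping torus of a reflection of $S^{m-1}$.

\begin{mainthm}
Let $N$ be an immersible manifold of positive dimension. The product $M\times N$ is
embeddable in each of the following cases\/{\rm:}
\begin{itemize}
\item[(i)] $M$ is a closed non-orientable surface of even Euler characteristic\/{\rm;}
\item[(ii)] $M=K^m$, and either $N$ is non-orientable or $\chi(N)=0$.
\end{itemize}
\end{mainthm}

\begin{maincor}
{\rm(a)} The product of a closed non-orientable surface and a closed manifold of positive
dimension is embeddable if and only if it is immersible.

{\rm(b)} A product of two or more closed surfaces is embeddable if and only if all factors
have even Euler characteristic and at least one of them is a torus or is non-orientable.

{\rm(c)} Every product of two or more Klein bottles of arbitrary dimensions is embeddable.
\end{maincor}

The embeddable surfaces are the torus and the non-orientable surfaces whose Euler
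characteristic is negative and divisible by four. This combines a construction of
Givental'~\cite{Gi}, a topological congruence (see~\cite{Au}), and Shevchishin's theorem
on the Klein bottle~\cite{Sh}. The manifold $K^m$ is embeddable for odd $m$ by a result of
Lalonde~\cite{La} and is not embeddable for even $m$ by a result of Nemirovski~\cite{Ne}.
The basic fact about products, due to Audin, Lalonde and Polterovich~\cite{ALP}, is that
an embeddable manifold times an immersible one is embeddable. The point of the theorem is
that {\it neither\/} factor has to be embeddable. As far as we know, the question was open
already for $K^2\times K^2$ and $K^2\times S^2$ in~$\CC^4$.

The closest earlier constructions are based on the Lagrangian caps of Eliashberg and
Murphy~\cite{EMu}. Ekholm, Eliashberg, Murphy and Smith~\cite{EEMS} used them to embed
connected sums with $S^1\times S^2$, and Yoshiyasu~\cite{Yo} embedded the $3$-manifolds
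obtained by gluing an orientable piece to the product of a circle and a punctured Klein bottle.
In both papers a cap is attached to a Lagrangian filling of its Legendrian boundary.
Our cap is closed up by a family of M\"obius bands, whose boundary is not Legendrian.
We collapse these bands to cones, remove the double points of the resulting singular
{\it exact\/} Lagrangian by means of~\cite{EMu}, and then restore the bands by a small
non-exact deformation of the whole manifold. The last step is a parametric form of the
surgery that replaces an open Whitney umbrella on a surface by a M\"obius
band~\cite{Gi}, \cite{NS}, \cite{DL}.

\subsection{Crosscaps and umbrella maps}
\label{umb}
Let $\lambda_0=\frac12\sum(x_\ell\,dy_\ell-y_\ell\,dx_\ell)$ be the radial Liouville form
on a complex vector space. A product $\CC^m\times T^*F$ always carries the form
$\lambda=\lambda_0+p\,dq$ and the symplectic form $d\lambda$. We identify $F$ with the zero
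section of $T^*F$ and also with $\{0\}\times F\subset\CC^m\times T^*F$.

Represent the open M\"obius band $\Mb$ as the quotient of $(\R/2\pi\Z)\times\R$ by the
involution $(\theta,r)\mapsto(\theta+\pi,-r)$. The form $d\theta$ descends to $\Mb$.
For $c\ge0$, define $b_c:\Mb\to\CC^2$ by
\begin{equation}
\label{band}
b_c(\theta,r)=\bigl(\sqrt{r^2+c}\;e^{2i\theta},\ \sqrt2\,r\,e^{-i\theta}\bigr).
\end{equation}
Then
\begin{equation}
\label{action}
b_c^*\lambda_0=\tfrac12\bigl(2(r^2+c)-2r^2\bigr)\,d\theta=c\,d\theta.
\end{equation}
If $c>0$, the first coordinate in~(\ref{band}) determines $\theta$ modulo $\pi$, after which
the second one determines~$r$, and $b_c$ is a Lagrangian embedding. The map $b_0$ sends the
circle $\{r=0\}$ to the origin and embeds its complement as a Lagrangian cone. On that
complement we take $r>0$, and we have
\begin{equation}
\label{det}
\det(\p_\theta b_0,\p_r b_0)=3\sqrt2\,i\,r\,e^{i\theta}.
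\end{equation}
(This is one of the cones of Schoen and Wolfson~\cite{SW}. The bands $b_c$ appear in the
work of Lee and Wang~\cite{LW}.)

A {\it crosscap\/} in a closed connected $n$-manifold $L$ is an open subset identified with
$\{|r|<\delta\}\times F\subset\Mb\times F$, where $F$ is a closed connected
$(n-2)$-manifold. Its {\it core\/} is the hypersurface $H=\{r=0\}$. The core is connected
and one-sided, so that $L\setminus H$ is connected. We say that $H$ is {\it essential\/}
if there is a closed $1$-form on $L$ that equals $d\theta$ near~$H$.

An {\it umbrella map\/} with core $H$ is a map $f:L\to\CC^n$ with the following properties:
\begin{itemize}
\item[a)] near $H$ we have $f=j\circ(b_0\times\id_F)$, where $j$ is a symplectic embedding
of a neighbourhood of $F\subset\CC^2\times T^*F$ into $\CC^n$;
\item[b)] the restriction of $f$ to $L\setminus H$ is an exact Lagrangian immersion into
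$\CC^n\setminus j(F)$;
\item[c)] the only multiple points of this immersion are finitely many transverse double points.
\end{itemize}
The {\it index\/} $I(f)$ is Whitney's self-intersection index of the immersion in~(b).
If $n$ is even and $L\setminus H$ is orientable, it is the signed number of double points.
In all other cases it is their number modulo~$2$.

The theorem will be assembled from four lemmas. The first two supply umbrella maps
of index zero. They are proved in \S\ref{exproof} and \S\ref{prodproof}, after some
preparation in~\S\ref{imm}.

\begin{lem}
\label{exist}
Let $M$ be a closed non-orientable surface of even Euler characteristic, or a Klein
bottle $K^m$ with even $m\ge4$. Then $M$ has an umbrella map with an essential core~$H$.
If $M$ is a surface, $H$ can be chosen so that $M\setminus H$ is non-orientable.
\end{lem}

\begin{lem}
\label{prod}
Suppose that $M$ has an umbrella map with core $H$, and let $N$ be an immersible manifold
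of positive dimension. If $(M\setminus H)\times N$ is non-orientable or $\chi(N)=0$, then
$M\times N$ has an umbrella map of index zero with core $H\times N$.
\end{lem}

The other two turn such a map into an embedding. Their proofs occupy \S\ref{caps}
and~\S\ref{surgery}.

\begin{lem}
\label{remove}
If a manifold of dimension $n\ge4$ has an umbrella map of index zero, then it has an
umbrella map with the same core and no double points.
\end{lem}

\begin{lem}
\label{smooth}
If $L$ has an umbrella map with an essential core and no double points, then $L$ is embeddable.
\end{lem}

\subsection{Lagrangian immersions}
\label{imm}
The differential of a Lagrangian immersion $V\to\CC^m$ trivialises the complex bundle
$TV\otimes\CC$. We shall use the converse in the following relative form. It is obtained
from the $h$-principle for Legendrian immersions into $\CC^m\times\R$ by forgetting the
last coordinate.

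\begin{thm}[Gromov, Lees~\cite{Le}; see \cite{EMi}, Chapter~16]
\label{hp}
Let $V$ be a compact $m$-manifold with possibly empty boundary, and let $f$ be an exact
Lagrangian immersion of a neighbourhood of $\p V$ into $\CC^m$. Suppose that the
trivialisation of $TV\otimes\CC$ given by $df$ along $\p V$ extends over~$V$. Then there is
an exact Lagrangian immersion $V\to\CC^m$ equal to $f$ near $\p V$.
\end{thm}

In particular, $N$ is immersible if and only if $TN\otimes\CC$ is trivial.
An exact Lagrangian immersion can be perturbed by the differentials of functions with small
support, and these perturbations move a given point in every normal direction. The usual
general position arguments therefore apply to its multiple points and to its intersections
with a fixed submanifold.

\begin{lem}
\label{tube}
Let $N$ be an immersible manifold of dimension $k\ge1$.
\begin{itemize}
\item[(1)] $\chi(N)$ is even.
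\item[(2)] For every $m\ge1$, there is a symplectic embedding $\Phi$ of a neighbourhood of
$N\subset\CC^m\times T^*N$ into $\CC^{m+k}$ such that $\Phi^*\lambda_0-\lambda$ is exact.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $k$ is even. The bundle $TN\oplus TN$ is trivial, so $w(N)^2=1$.
By Wu's formula $w=\mathrm{Sq}\,v$, the total Wu class also satisfies $v^2=1$. Hence
$w_k=v_{k/2}^2=0$.

(2) Take an exact Lagrangian immersion $g:N\to\CC^k$ in general position and a function
$h:N\to\R$ that separates the two preimages of every double point. The maps
$$
g_t=(th,0,\dots,0,g):N\longrightarrow\CC^m\times\CC^k,\qquad 0\le t\le1,
$$
are exact isotropic immersions, and $g_1$ is an embedding. The symplectic normal bundle of
$g_0$ is the trivial bundle with fibre $\CC^m$, and hence so is that of~$g_1$. Weinstein's
isotropic neighbourhood theorem extends $g_1$ to a symplectic embedding $\Phi$ of a tubular
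neighbourhood of~$N$. The closed form $\Phi^*\lambda_0-\lambda$ is exact because its
restriction to $N$ is.
\end{proof}

\begin{rem}
\label{alp}
Part (2) contains the product construction of~\cite{ALP}. If $M\subset\CC^m$ is a closed
Lagrangian submanifold, then $\Phi$ embeds $(tM)\times N$ for small $t>0$.
\end{rem}

\subsection{Proof of Lemma~\ref{exist}}
\label{exproof}
Put $m=\dim M$. In both cases we shall choose a crosscap with an essential core and an
embedding $j$ such that $j^*\lambda_0-\lambda$ is exact. By~(\ref{action}), the map
$f=j\circ(b_0\times\id_F)$ is then an exact Lagrangian embedding of a deleted neighbourhood
of~$H$. Let $V=M\setminus\{|r|<\delta\}$ for a small $\delta>0$. It is enough to check that
the trivialisation of $TV\otimes\CC$ defined by $df$ along $\p V$ extends over $V$. Indeed,
Theorem~\ref{hp} then extends $f$ to all of $M$. The extension is exact on $M\setminus H$,
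which retracts onto~$V$. Since $m+\dim F<2m$, a small exact perturbation away from $H$ makes
$f(M\setminus H)$ disjoint from $j(F)$ and leaves only transverse double points. There are
no double points near $j(F)$, so their number is finite.

{\it Surfaces.} Write $M$ as a sphere with $2g\ge2$ M\"obius bands attached, and let
$a_0,\dots,a_{2g-1}$ be their core circles. We take $H=a_0$, let $F$ be a point, and put
$j=\id$. The only relation between the $a_i$ in $H_1(M;\Z)$ is $2\sum a_i=0$. Thus $a_0$ has
infinite order and $H$ is essential. The surface $V$ contains the other $2g-1$ bands and is
non-orientable. The group $H_1(V;\Z)$ is free on $a_1,\dots,a_{2g-1}$, which we orient so that
$$
[\p V]=2(a_1+\dots+a_{2g-1}),
$$
where $\p V$ is oriented by $d\theta$.

The bundle $TV\otimes\CC$ is trivial since $V$ is homotopy equivalent to a graph. The Maslov
class $\mu\in H^1(V;\Z)$ of a trivialisation is given by the argument of the squared
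determinant of a real tangent frame, and it is odd on each $a_i$. Multiplying the
trivialisation by $\diag(u,1)$ with $u:V\to S^1$ adds $2[u]$ to $\mu$. We can therefore
arrange that $\mu(a_i)=(-1)^{i+1}$, and then $\mu(\p V)=2$. By~(\ref{det}), the Maslov index
of $df$ along $\p V$ is also~$2$. Two trivialisations over a circle with the same Maslov
index are homotopic, so $df$ extends.

{\it Klein bottles.} Represent $K^m$ as the quotient of $(\R/2\pi\Z)\times S^{m-1}$ by the
involution
$$
(\theta,x_1,x_2,\dots,x_m)\longmapsto(\theta+\pi,-x_1,x_2,\dots,x_m).
$$
Setting $r=x_1$, we obtain a crosscap with $F=S^{m-2}$. Its core is essential because
$d\theta$ is defined on all of~$K^m$. Moreover,
$$
V=(\R/2\pi\Z)\times D,\qquad\text{where } D=\{x\in S^{m-1}\mid x_1\ge\delta\}
$$
is an $(m-1)$-disc. The sphere $F$ is immersible, and we take for $j$ the embedding provided
by Lemma~\ref{tube}(2).

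Along $\p V$ we have $df=dj\circ(db_0\oplus\id)$. Move the point at which $dj$ is evaluated
radially to $(0,q)$, $q\in F$, and then deform the resulting family of symplectic
isomorphisms to a family of unitary ones
$$
A(q):\CC^2\oplus(T_qF\otimes\CC)\longrightarrow\CC^m.
$$
Using the frame $\p_\theta,\p_r$, we regard $A$ as a trivialisation of $TV\otimes\CC$ along
$\p V$ that does not depend on~$\theta$. By~(\ref{det}), the loop of matrices
$(\p_\theta b_0,\p_r b_0)$ is homotopic in $GL_2(\CC)$ to $\diag(e^{i\theta},1)$. Hence $df$ is
homotopic to $A\circ R$, where $R$ multiplies $\p_\theta$ by $e^{i\theta}$ and is the identity
on $TD\otimes\CC$. The automorphism $R$ is defined over the whole of~$V$. The obstruction to
extending $A$ from $\p D$ to $D$ lies in $\pi_{m-2}(U(m))$, and this group vanishes for even
$m$ by Bott periodicity. So $df$ extends in this case too.\qed

\subsection{Proof of Lemma~\ref{prod}}
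\label{prodproof}
Let $f:M\to\CC^m$ be the given umbrella map. For every $t>0$, the map $tf$ is again an
umbrella map with core $H$: replace the coordinate $r$ by $tr$ and the embedding $j$ by
$(z,q,p)\mapsto t\,j(z/t,q,p/t^2)$. We may thus assume that $f(M)\times N$ lies in the domain
of the embedding $\Phi$ from Lemma~\ref{tube}(2). The map $\Phi\circ(f\times\id_N)$ has
properties (a) and (b), with $F\times N$ in place of $F$ and $\Phi\circ(j\times\id_{T^*N})$ in
place of~$j$. It intersects itself along one copy of $N$ for each double point of~$f$.

Choose a Morse function $u$ on $N$. Near a double point of $f$ there is a Darboux chart
$(x,y)\in T^*\R^m$, disjoint from $j(F)$, in which the image of $f$ is $\{y=0\}\cup\{x=0\}$.
Let $\rho(x)$ be a cut-off function with small support that equals $1$ near the origin.
Replace the branch $\{y=0\}\times N\subset T^*(\R^m\times N)$ by the graph of $d(\eps\rho u)$
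for a small $\eps>0$. This preserves (a) and~(b). The new branch meets $\{x=0\}\times N$
transversally, and exactly at the points $(0,0,q)$ with $du(q)=0$. Doing this at all double
points of $f$, we obtain an umbrella map $f'$ of $M\times N$.

The number of critical points of $u$ is congruent to $\chi(N)$ modulo $2$ and is therefore even
by Lemma~\ref{tube}(1). So $I(f')=0$ whenever the index is a residue modulo~$2$. In the
remaining case $(M\setminus H)\times N$ is orientable, and $\chi(N)=0$ by assumption. The sign
of the point $(0,0,q)$ is then $(-1)^{\mathrm{ind}\,q}$ times a sign that depends only on the
double point of~$f$. Each double point of $f$ thus contributes $\pm\chi(N)=0$ to $I(f')$.\qed

\subsection{Lagrangian caps. Proof of Lemma~\ref{remove}}
\label{caps}
Let $\gamma$ be a Legendrian arc with a zigzag in a ball $U$ in the standard contact space
$(\R^3,\alpha_0)$. A connected Legendrian submanifold of a contact manifold of dimension
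$2n-1\ge5$ is {\it loose\/} in the sense of Murphy~\cite{Mu} if the pair contains a chart
contactomorphic to
\begin{equation}
\label{chart}
\bigl(U\times\{|q|<R,\ |p|<R\},\ \ \gamma\times\{|q|<R,\ p=0\}\bigr)
\end{equation}
in $(\R^3\times T^*\R^{n-2},\alpha_0+p\,dq)$, where $R$ is sufficiently large compared with
the action of the zigzag.

An exact symplectic manifold $(X,d\beta)$ has a {\it negative end\/} if a part of $(X,\beta)$
cut off by a contact hypersurface $Y$ is the negative half of the symplectisation of~$Y$.
A proper Lagrangian immersion is {\it cylindrical\/} at this end if it is given there by the
cylinder over an embedded Legendrian submanifold of~$Y$.

\begin{thm}[Eliashberg--Murphy~\cite{EMu}, Theorem~2.3]
\label{em}
Let $(X,d\beta)$ be a simply connected exact symplectic manifold of dimension $2n\ge8$ with a
negative end. Let $f$ be a proper exact Lagrangian immersion of a connected manifold into $X$
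that is cylindrical at this end over a loose Legendrian submanifold. Suppose that $f$ is
self-transverse, has finitely many double points, and satisfies $I(f)=0$. Then a compactly
supported Hamiltonian regular homotopy connects $f$ to a Lagrangian embedding.
\end{thm}

The manifold need not be orientable here, and $I(f)$ is defined in~\cite{EMu} exactly as
in~\S\ref{umb}.

Let now $f:L\to\CC^n$ be an umbrella map of index zero, and put $X=\CC^n\setminus j(F)$. This
manifold is simply connected because $j(F)$ has codimension $n+2$. The closed form
$j^*\lambda_0-\lambda$ is exact on a tubular neighbourhood of $F$, as one sees by restricting
it to a parallel copy $\{b_0(\theta,r)\}\times F$ and using~(b). Adding an exact form to
$\lambda_0$, we obtain a primitive $\beta$ of the symplectic form on $\CC^n$ such that
$j^*\beta=\lambda$ near~$F$.

The Liouville flow of $\lambda$ is $(z,q,p)\mapsto(e^{s/2}z,q,e^sp)$. A deleted neighbourhood
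of $j(F)$ is therefore a negative end of $(X,d\beta)$, and $Y$ is the space of orbits of this
flow in $(\CC^2\times T^*F)\setminus F$. The orbits with $z\ne0$ form an open subset of $Y$
contactomorphic to
$$
(S^3\times T^*F,\ \alpha+p\,dq),\qquad \alpha=\lambda_0|_{S^3}.
$$
Note that the {\it whole\/} cotangent bundle occurs here. By (a) and (b), the immersion
$f:L\setminus H\to X$ is proper and exact, and it is cylindrical over $\Lambda\times F$, where
$$
\Lambda=\bigl\{\tfrac1{\sqrt3}(e^{2i\theta},\sqrt2\,e^{-i\theta})\bigr\}\subset S^3.
$$

Let us check that $\Lambda\times F$ is loose (cf.\ \cite{DG} and \cite{Yo} for spun knots).
The Legendrian knot $\Lambda$ is a $(2,-1)$-curve on a Heegaard torus, so it is topologically
trivial. The Reeb field of $\alpha$ is tangent to this torus. Hence the contact framing of
$\Lambda$ is the torus framing, and the Thurston--Bennequin number of $\Lambda$ is $-2$. By the
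classification of Legendrian unknots~\cite{EF}, $\Lambda$ is a stabilisation of the standard
one. Thus there is a contact embedding $\psi:U\to S^3$ with $\psi^{-1}(\Lambda)=\gamma$. Write
$\psi^*\alpha=\kappa\alpha_0$ and identify an open subset of $F$ with $\R^{n-2}$. The embedding
$$
U\times T^*\R^{n-2}\longrightarrow S^3\times T^*F,\qquad
(x,q,p)\longmapsto(\psi(x),q,\kappa(x)p),
$$
pulls $\alpha+p\,dq$ back to $\kappa(\alpha_0+p\,dq)$ and $\Lambda\times F$ back to
$\gamma\times\{p=0\}$. It provides charts~(\ref{chart}) for all values of~$R$.

Theorem~\ref{em} now gives an exact Lagrangian embedding $L\setminus H\to X$ that agrees with
$f$ near~$H$. It is the required umbrella map.\qed

\subsection{M\"obius surgery. Proof of Lemma~\ref{smooth}}
\label{surgery}
Let $f$ be the umbrella map, and let $\eta$ be a closed $1$-form on $L$ extending $d\theta$.
Choose $\eps>0$ so that $f=j\circ(b_0\times\id_F)$ and $\eta=d\theta$ on $\{|r|\le5\eps\}$.
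For small $c>0$, this set has the Lagrangian embedding
$$
f_c=j\circ(b_c\times\id_F).
$$
As $c\to0$, the maps $f_c$ converge to $f$ uniformly, and they converge with all derivatives
on $\{\eps\le|r|\le5\eps\}$.

Identify a neighbourhood of the embedded Lagrangian $f(L\setminus H)$ with a neighbourhood of
the zero section of $T^*(L\setminus H)$. The part of $f_c(\{\eps\le|r|\le5\eps\})$ that lies
over the connected collar $C=\{2\eps\le|r|\le4\eps\}$ is the graph of a closed $1$-form
$\sigma_c$, and $\sigma_c\to0$ with all derivatives. Near $C$, the forms $j_*\lambda$ and the
canonical $1$-form of $T^*(L\setminus H)$ are primitives of the same symplectic form, and both
restrict to zero on~$C$. So they differ by an exact form, and (\ref{action}) shows that
$$
\sigma_c=c\,\eta+dh_c\quad\text{on }C.
$$
If $h_c$ is normalised to vanish at a fixed point of $C$, then $h_c\to0$ with all derivatives.

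Take a function $\rho$ on $L$ that equals $1$ on $\{|r|\le3\eps\}$ and is supported in
$\{|r|<4\eps\}$. Let $\Gamma_c\subset\CC^n$ be the graph of the closed form
$$
c\,\eta+d(\rho h_c)
$$
over the compact manifold $L\setminus\{|r|<2\eps\}$. For small $c$ this is an embedded
Lagrangian submanifold with boundary, and over $\{2\eps\le|r|\le3\eps\}$ it coincides with the
image of~$f_c$. Let $B_c$ be the part of the image of $f_c$ that contains $f_c(H)$ and is
bounded by $\p\Gamma_c$. The pieces $B_c$ and $\Gamma_c$ fit together smoothly. Their
parametrisations are $C^\infty$-close near the common boundary, so that they form a Lagrangian
immersion of~$L$.

It remains to see that the two pieces have no other common points. The piece $B_c$ misses the
part of $\Gamma_c$ over $\{2\eps<|r|\le3\eps\}$ because $f_c$ is an embedding. Furthermore, as
$c\to0$, the piece $B_c$ and the rest of $\Gamma_c$ approach the compact sets
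$f(\{|r|\le2\eps\})$ and $f(L\setminus\{|r|<3\eps\})$, respectively. These sets are disjoint by
(b) and the absence of double points. Hence $B_c\cup\Gamma_c$ is embedded for small $c>0$.\qed

\subsection{Proof of the main result}
\label{mainproof}
Two cases of the theorem are covered by Remark~\ref{alp}. If $M=K^m$ with odd $m$, then $M$ is
embeddable~\cite{La}. If $M$ is a surface and $\dim N=1$, then $N$ is embeddable, and it is
enough to know that $M$ is immersible. In fact, every closed surface $S$ of even Euler
characteristic is immersible. Indeed, $c_1(TS\otimes\CC)$ has order at most two and reduces
modulo~$2$ to $w_1^2=w_2=0$, which forces it to vanish both when $H^2(S;\Z)=\Z$ and when
$H^2(S;\Z)=\Z/2$.

In all other cases $M$ is as in Lemma~\ref{exist} and $\dim(M\times N)\ge4$. Let $H\subset M$ be
the core given by that lemma. If $M$ is a surface, then $(M\setminus H)\times N$ is
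non-orientable. If $M=K^m$ with $m\ge4$, then this product is non-orientable or $\chi(N)=0$ by
hypothesis. Lemmas~\ref{prod} and~\ref{remove} yield an umbrella map of $M\times N$ without
double points. Its core $H\times N$ is essential because $H$ is, and Lemma~\ref{smooth}
completes the proof of the theorem.

We turn to the corollary. If a product is immersible, then the complexified tangent bundle of
each factor is stably trivial. A stably trivial complex bundle of rank $k$ over a $k$-manifold
is trivial. Thus all factors are immersible, and their Euler characteristics are even by
Lemma~\ref{tube}(1). Together with case (i) of the theorem, this proves~(a).

The same observation gives the parity condition in~(b). An orientable embeddable manifold has
zero Euler characteristic, since its normal bundle is isomorphic to its tangent bundle. So if
all factors are orientable, one of them must be a torus. Conversely, if the conditions in (b)
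hold, then all factors are immersible, and we apply Remark~\ref{alp} to a torus factor or the
theorem to a non-orientable one.

Finally, $K^m$ is the quotient of $\R^m\setminus\{0\}$ by the composition of a reflection and a
dilation. Its tangent bundle is therefore pulled back from a circle, and $K^m$ is immersible.
A product of Klein bottles is thus immersible and non-orientable, and (c) follows from
case~(ii).\qed

\begin{rem}[The Maslov class]
The core circle of $b_c(\Mb)$ bounds the disc $\{|z_1|\le\sqrt c,\ z_2=0\}$, which has area
$\pi c$ and Maslov index~$1$. The embeddings given by Lemma~\ref{smooth} therefore have
minimal Maslov number one. The parameter $c$ is chosen only after the double points have been
removed, which is why a theorem about exact immersions can be used to produce them.
\end{rem}

\begin{rem}[The remaining case]
The condition on the index in Lemma~\ref{remove} cannot be dropped. For even $m\ge4$, the
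umbrella maps of $K^m$ from Lemma~\ref{exist} must have non-zero index, for otherwise $K^m$
would be embeddable, contrary to~\cite{Ne}. This index is an integer because $K^m\setminus H$
is orientable, and the construction in \S\ref{prodproof} multiplies it by $\pm\chi(N)$ when $N$
is orientable. Consequently, our argument does not decide whether $K^m\times N$ is embeddable
when $m\ge4$ is even and $N$ is orientable with $\chi(N)\ne0$. The simplest example left open
is $K^4\times S^2$.
\end{rem}

\end{document}
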